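# Exact Exotic Pair Condensates of Lattice Fermions in Elongated Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground state of strongly attractive, spin-imbalanced fermions on the cubic lattice in a weak harmonic trap, for arbitrary populations and aspect ratio. We prove that above a sharp critical polarization all pairs condense into one Fulde-Ferrell-Larkin-Ovchinnikov-type mode that spans the core. This polarization becomes independent of the elongation at large particle number, and extreme elongation lowers it by at most one third. In a range of weaker attractions, the core is a polarized superfluid at every polarization.

---

How fermions pair when one spin species outnumbers the other is an old question, with two classic answers. In Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) states the pairs carry momentum [1]. In a polarized superfluid, pairs at rest coexist with unpaired particles [2]. Ultracold atoms allow both to be sought in elongated traps [3]. In this Letter, we prove that both occur in the exact ground state of the trapped three-dimensional attractive Hubbard model.

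The evidence in traps has so far been approximate. Kim, Kinnunen, Martikainen, and Törmä applied real-space dynamical mean-field theory (DMFT) to about 210 fermions at unitarity [4]. They found polarized and FFLO-type cores, and a transition to the normal state near polarization 0.8 for aspect ratios from 1 to 10. Related studies use DMFT [5], static mean-field theory [6], or polaron energies [7].

The closest exact results concern systems without a trap. Yang's η pairs, with momentum $\mathbf Q=(\pi,\pi,\pi)$, give eigenstates of the uniform model [8]. By Nagaoka's theorem [9,10], they form the ground state at strong coupling if there is one excess fermion [11]. That proof fails for two excess fermions, and a trap destroys the η symmetry. For a single minority fermion, Nagaoka found a threshold inversely proportional to the density [9]. Pascual and Van Houcke recently mapped out the single-impurity phases on the square lattice, noting that they give only a necessary condition for many pairs [12].

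Here we treat any number of pairs and excess fermions in a trap of any aspect ratio, and obtain the sharp threshold for complete condensation at $\mathbf Q$. No mean-field or local density approximation is made. The results hold in the limit of a weak trap and strong attraction, and they do not cover unitarity.

We take the Hamiltonian of Ref. [4] on $\mathbb Z^3$, with unit hopping and a convenient constant,
$$
H=\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}-c^\dagger_{y\sigma})(c_{x\sigma}-c_{y\sigma})-U\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow}+\sum_{x\sigma}V(x)\hat n_{x\sigma}+n(U-12).
$$
Here $n=N_\downarrow\ge1$ and $M=N_\uparrow-N_\downarrow\ge1$. The total number is $N=M+2n$ and the polarization is $P=M/N$. The trap is $V(x)=\varepsilon^4v(x-x_0)$, with a fixed center $x_0$ and
$$
v(y)=\sum_ka_k^2y_k^2,\qquad (a_1,a_2,a_3)=(\alpha^{1/3},\alpha^{1/3},\alpha^{-2/3}).
$$
As in Ref. [4], its volume does not depend on the aspect ratio $\alpha$. We let $\varepsilon\to0$ at fixed $n,M,\alpha$, and constants $c,C>0$ may depend on these three numbers. We write $X[f]$ for the quadratic form of an operator $X$.

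The one-body operator $h=-\nabla^2+V$ separates into Mathieu equations. For each fixed $j$, its eigenvalues and orbitals obey the standard asymptotics [13]
$$
e_j=\varepsilon^2\lambda_j+O(\varepsilon^4),\quad \phi_j(0)=\varepsilon^{3/2}[\varphi_j(0)+o(1)],\quad |\phi_j|\le C\varepsilon^{3/2},\quad |\nabla\phi_j|\le C\varepsilon^{5/2}, \tag{1}
$$
where $\lambda_j,\varphi_j$ belong to the continuum oscillator $-\nabla^2+v$. A free sea of $M$ fermions has energy $E_F=e_1+\dots+e_M$. Its closed shells give the central density
$$
\rho=\varepsilon^3r_M(\alpha),\qquad r_M(\alpha)=\sum_{\lambda_j<\lambda_{M+1}}|\varphi_j(0)|^2 .
$$

The threshold involves one further number. Let $B$ be a set of $n$ sites occupied by pairs, and let $B^{xy}$ be $B$ with the occupations of neighboring sites $x,y$ exchanged. For functions $\chi(B)$, and for functions $f(x,B)$ of one additional fermion at $x\notin B$, define
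$$
A[\chi]=\sum|\chi(B)-\chi(B^{xy})|^2,\qquad D[f]=\sum|f(x,B)-f(y,B^{xy})|^2 .
$$
Each move and its reverse are counted once. We call a fermion hop onto a pair a swap. Note that $D[\chi]=A[\chi]$. We set
$$
K[\chi]=\inf_{w\in\ell^2}D[\chi+w],\qquad \kappa_n=2\sup_\chi\frac{A[\chi]}{K[\chi]} . \tag{2}
$$
The quadratic form $K$ is the cost of scattering a slow fermion off the pairs. It satisfies $0\le K\le A\le12n$.

With $\Delta_x=c_{x\downarrow}c_{x\uparrow}$, we say that the pairs condense completely in a normalized mode $\phi$ if
$$
\frac1n\sum_{xy}\phi(x)\overline{\phi(y)}\langle\Delta_x^\dagger\Delta_y\rangle\to1 .
$$
This is the number-conserving counterpart of the order parameter in Ref. [4], and it is the sense in which we use the word superfluid. For an effective pair hopping $\tau$, put $\ell=\tau^{1/4}/\varepsilon$ and $\omega=\varepsilon^2\sqrt\tau$. Let $G(x)\propto\exp(-\sum_ka_kx_k^2/\sqrt2\ell^2)$ be normalized. Finally, let
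$$
f_0=\frac{1-d}{1+d}\simeq0.653,\qquad d=\mathcal G(0)-\mathcal G(2,0,0),
$$
where $\mathcal G$ is the lattice Green's function of $-\nabla^2$. The number $f_0$ is known as the correlation factor of vacancy diffusion [14].

Our results hold for every ground state.

**(i)** Suppose that $U\varepsilon^3\to g\in(0,\infty]$ and $g\,r_M(\alpha)>\kappa_n$. Then the pairs condense completely in the FFLO-type mode $e^{i\mathbf Q\cdot x}G(x)$, with $\tau=f_0\rho-2/U$. The energy is $E=E_F+\sqrt2\,n\omega\sum_ka_k+o(\omega)$.

**(ii)** If instead $g\,r_M(\alpha)<\kappa_n$, then $S=\sum_{\langle xy\rangle}\langle(\Delta_x+\Delta_y)^\dagger(\Delta_x+\Delta_y)\rangle$ stays bounded away from zero. This excludes complete condensation in $e^{i\mathbf Q\cdot x}$ times any slowly varying envelope.

**(iii)** If $\varepsilon^{-4/3}\ll U\ll\varepsilon^{-2}$, the pairs condense completely in the zero-momentum mode $G(x)$, with $\tau=2/U$.

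**(iv)** In both (i) and (iii) the condensate is polarized throughout, in the sense that $\sum_xG(x)^2\langle\hat n_{x\uparrow}-\hat n_{x\downarrow}\rangle\ge\rho\,[1-o(1)]$.

**(v)** The number $\kappa_n$ is nondecreasing in $n$, and $cn^{2/3}\le\kappa_n\le Cn^{2/3}$ with absolute constants.

Let us first extract the critical polarization. Raising $P$ at fixed $N$ and $g$ can only raise $r_M$ and lower $\kappa_n$. Hence there is a single onset $P_*(\alpha)$, the smallest polarization satisfying
$$
g\,r_{PN}(\alpha)>\kappa_{(1-P)N/2}. \tag{3}
$$
We set $P_*=1$ if there is none. The FFLO condensate persists from $P_*$ up to the last minority fermion.

The trap shape enters Eq. (3) only through $r_M$. Since $a_1a_2a_3=1$, Mehler's formula gives, as $s\to0$,
$$
\sum_je^{-s\lambda_j}|\varphi_j(0)|^2\simeq(4\pi s)^{-3/2},\qquad \sum_je^{-s\lambda_j}\simeq(2s)^{-3}.
$$
Karamata's theorem then fixes $r_M$ at large $M$. In the opposite regime $\alpha>M$, only axial levels are filled, and $r_M=\pi^{-3/2}\sum_{2m<M}\binom{2m}{m}4^{-m}$. Thus
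$$
r_M\simeq\frac{2\sqrt M}{\sqrt3\,\pi^2}\quad(\alpha\text{ fixed}),\qquad r_M\simeq\frac{\sqrt{2M}}{\pi^2}\quad(\alpha>M). \tag{4}
$$

If a large $M$ satisfies Eq. (3) for one fixed aspect ratio, then $[1+o(1)]M$ satisfies it for any other. If it satisfies Eq. (3) for $\alpha>N$, then $[3/2+o(1)]M$ satisfies it for $\alpha=1$. As $N\to\infty$, uniformly in $g$, we conclude that
$$
P_*(\alpha)-P_*(1)\to0\quad(\alpha\text{ fixed}),\qquad \tfrac23P_*(1)-o(1)\le P_*(\alpha>N)\le P_*(1)+o(1). \tag{5}
$$
By (v), $P_*$ stays away from both 0 and 1 when $g$ is of order $N^{1/6}$.

We turn to the proofs. We establish (v), eliminate broken pairs, separate the Fermi sea from the pairs by matching energy bounds, and finally take the continuum limit for the pairs.

One move is used repeatedly. A circuit of the fermion around a plaquette permutes the other three occupations cyclically. If these include a pair and a vacancy, one of the two directions exchanges them and leaves the third occupation unchanged. This is the move behind the connectivity property in Nagaoka's theorem [10]: inside a box, all configurations of one fermion and a given number of pairs are connected.

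Extend $w$ by zero to $x\in B$, and let $D_0[w]=\sum_B\|\nabla w(\cdot,B)\|^2$. We claim that
$$
\sum_B\sup_x|w(x,B)|^2\le\mathcal G(0)D_0[w]\le C\,D[\chi+w]. \tag{6}
$$
The first inequality is Cauchy-Schwarz with the Green's function. For the second, let $s(x)$ be the first site outside $B$ met on going along the third axis from $x$, starting with $x$ itself. Put $w^\sharp(x,B)=w(s(x),B)$. For neighboring $x,y$, the configurations $(s(x),B)$ and $(s(y),B)$ are joined by a path of bounded length in a bounded box. Each move occurs in boundedly many such paths, so $D_0[w^\sharp]\le CD[\chi+w]$. The functions $w$ and $w^\sharp$ differ at only $n$ sites, where the first inequality controls $w^\sharp$. This proves the claim.

The same argument applies to one pair moving among the others. It shows that $\chi$, extended by zero to coinciding pair positions, has free kinetic energy at most $CA[\chi]$.

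For the lower bound in (v), place $n$ nonadjacent pairs in a cube of side $O(n^{1/3})$. Let $\chi$ be the indicator of this configuration, so that $A[\chi]=6n$. For this configuration only, let $w=-1$ on the cube and its neighbors, and let $w$ rise linearly to zero over a distance $n^{1/3}$. No swap contributes, and $D[\chi+w]\le Cn^{1/3}$.

For monotonicity, take finitely supported $\chi,w$ and add a distant pair with normalized wave function $\zeta$. Both $A[\chi]$ and $D[\chi+w]$ increase by $\|\chi\|^2\|\nabla\zeta\|^2$, which can be made arbitrarily small.

The upper bound in (v) uses random paths [16]. Let $F=\chi+w$ with $\chi,w$ finitely supported. For each bond $e$, fix a plaquette containing it and a corner $p\notin e$. Let $\gamma$ leave $p$ perpendicular to the plaquette and then run monotonically to infinity in an octant, with steps drawn from a Pólya urn. The path is uniformly distributed on each diagonal layer, so
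$$
\mathrm{Prob}(x\in\gamma)\le Cq(x-p),\qquad q(x)=(1+|x|^2)^{-1}.
$$

Suppose that $e$ joins a pair of $B$ to a vacancy. Bring the fermion in from infinity along $\gamma$, exchange the ends of $e$ by one circuit, and send it back along $\gamma$. The return trip undoes the inward displacements. Thus $\chi(B)-\chi(B^e)$ is the sum of the increments $dF$ along this route. Give a step from $(x,B')$ the weight $\theta=\sum_{b\in B'}q(x-b)$. Averaging over $\gamma$ gives
$$
|\chi(B)-\chi(B^e)|^2\le\Big(\mathbb E\sum_{\rm steps}\theta\Big)\Big(\mathbb E\sum_{\rm steps}|dF|^2/\theta\Big).
$$

No pair moves more than two steps from its initial position. The first factor is therefore at most
$$
C\sum_{b\in B}\sum_xq(x-p)q(x-b)\le C\sum_{b\in B}(1+|b-p|)^{-1}\le Cn^{2/3}.
$$
Now sum the second factor over $B$ and $e$. A given step, together with $e$ and $\gamma$, determines $B$ up to boundedly many choices. Moreover, $e$ lies within a bounded distance of a pair of $B'$. Each step therefore receives total probability at most $C\theta$, and the sum is at most $CD[F]$. Hence $A\le Cn^{2/3}K$, which completes (v).

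Next we eliminate broken pairs. States in which every down fermion shares a site with an up fermion have the form
$$
\frac1{\sqrt{M!}}\sum\psi(x_1,\dots,x_M;B)\,c^\dagger_{x_1\uparrow}\cdots c^\dagger_{x_M\uparrow}\prod_{b\in B}e^{i\mathbf Q\cdot b}\Delta_b^\dagger|0\rangle .
$$
Here $\psi$ is antisymmetric and vanishes if some $x_i\in B$. With these phases, a swap has matrix element $-1$, like a free hop. The restriction of $H$ to these states is thus
$$
H_\infty=\sum_{i=1}^M[D_i+V(x_i)]+2V_B,\qquad V_B=\sum_{b\in B}V(b).
$$

Let $\Gamma$ be the pair-breaking part of the hopping. A component of $\Gamma\psi$ has a lone down fermion at some site $y$. If exactly one lone up fermion, at $x$, is adjacent to it, its amplitude is $\pm[\psi(B)-\psi(B^{xy})]$. Each bond gives two such components, one for each spin assignment. All corrections to this counting require an unpaired fermion within distance two of $B$. By Eq. (6) with $\chi=0$, that event has weight at most $CH_\infty[\psi]$. Therefore $\|\Gamma\psi\|^2=2A[\psi]+O(H_\infty[\psi])$.

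The trial state $\psi-\Gamma\psi/U$ now gives, for any normalized $\psi$,
$$
E\le(1+C/U)H_\infty[\psi]-(2/U)A[\psi]+C/U^2 . \tag{7}
$$
In particular $E\le C$. On the orthogonal complement of the paired states, $H\ge U-12n$. Solving the eigenvalue equation there shows that the broken-pair component of a ground state has norm $O(1/U)$. It also shows that the normalized paired component $\psi$ obeys
$$
E\ge(1-C/U)H_\infty[\psi]-(2/U)A[\psi]-C/U^2 . \tag{8}
$$

To separate the Fermi sea, we split smooth orbitals from short-range scattering, in the spirit of Ref. [17]. Let $\mathcal P$ project on the lowest $L$ orbitals, including the shell of $\lambda_{M+1}$. Suppose that $u(\cdot,B)$ lies in the range of $\mathcal P$ and that $w$ vanishes for $x\in B$. Put $\chi(B)=u(0,B)$ and $R_B=\max_{b\in B}|b|$. Then
$$
(D+V)[u+w]=h[u]+2\,\mathrm{Re}\langle hu,w\rangle+V[w]+D[\chi+w]+\mathcal R, \tag{9}
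$$
where the left side is restricted to $x\notin B$, and
$$
|\mathcal R|\le C_L\big(m^2+mD[\chi+w]^{1/2}\big),\qquad m^2=\varepsilon^5\sum_B(1+R_B^2)\|u(\cdot,B)\|^2 .
$$

To verify this, expand $|\nabla u+\nabla w|^2$ on the free hops. Then extend the terms containing $u$ to the at most $6n$ bonds touching $B$. By Eq. (1), this costs at most $C_L(m^2+mD_0[w]^{1/2})$, and Eq. (6) bounds $D_0[w]$. On swaps, replace $u$ by $\chi$, using $|u-\chi|\le C_L\varepsilon^{5/2}|x|\,\|u(\cdot,B)\|$. Finally, extending the potential energy to $x\in B$ costs at most $C_Lm^2$.

For a lower bound, take any $f$, extended by zero to $x\in B$. Set $u=\mathcal Pf$, and set $w=f-u$ for $x\notin B$. Then $w=(1-\mathcal P)f+u1_{x\in B}$, and Eq. (1) gives
$$
\|\mathcal Pw\|=O(\varepsilon^3)\|f\|,\quad \langle hu,w\rangle=O(\varepsilon^5)\|f\|^2,\quad \|w\|^2=\|(1-\mathcal P)f\|^2-O(\varepsilon^3)\|f\|^2 .
$$

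Fix a small $\delta>0$ and divide $D[\chi+w]$ into fractions $\delta,\delta,\delta,1-3\delta$. The first absorbs $\mathcal R$, up to a multiple of $m^2$. The second is at least $c\delta D_0[w]$. The third, together with $V[w]$, is at least
$$
c\delta\,h[w]\ge c\delta\,e_{L+1}\big(\|w\|^2-\|\mathcal Pw\|^2\big).
$$
Since $c$ comes from Eq. (6), it does not depend on $L$. We may thus choose $L$ so that $c\delta\lambda_{L+1}>\mu\equiv\lambda_{M+1}+1$. With $h_L=h\mathcal P+\mu\varepsilon^2(1-\mathcal P)$, we obtain
$$
(D+V)[f]\ge h_L[f]+(1-3\delta)K[\chi]+c\delta D_0[w]-C_\delta\varepsilon^5(1+R_B^2)[f]. \tag{10}
$$

Apply Eq. (10) to each of the $M$ fermions, with the other coordinates as parameters. Let $\Pi$ project on the span of the Slater determinants that minimize $\sum\lambda_j$, and let $\Pi^\perp=1-\Pi$. The $h_L$ terms add up to at least $E_F+c\varepsilon^2\Pi^\perp$.

The $K$ terms add up to $X=\hat n_0\otimes K$, where $\hat n_0=c^\dagger(\mathcal P\delta_0)c(\mathcal P\delta_0)$ has norm $O(\varepsilon^3)$. All closed shells are filled in the range of $\Pi$, so $\Pi\hat n_0\Pi\ge\rho[1-o(1)]\Pi$. Since $X\ge0$, we have
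$$
X\ge(1-\delta)\Pi X\Pi-\delta^{-1}\Pi^\perp X\Pi^\perp\ge(1-2\delta)\rho K-C_\delta\varepsilon^3\Pi^\perp .
$$
The last term is absorbed by the gap $c\varepsilon^2$. The error $\varepsilon^5R_B^2$ is absorbed by $\delta V_B$. Using Eq. (8) and renaming $\delta$, we arrive at
$$
E-E_F\ge(1-\delta)\rho K[\psi]-\frac2UA[\psi]+(2-\delta)V_B[\psi]+c_\delta Z-C_\delta\Big(\varepsilon^5+\frac{\varepsilon^2}U+\frac1{U^2}\Big), \tag{11}
$$
where $Z=\varepsilon^2\|\Pi^\perp\psi\|^2+D_0[w]$, and $w$ refers to the first fermion.

For the matching upper bound, let $\Phi$ be a Slater determinant in the range of $\Pi$ whose open-shell orbitals vanish at the origin. This is possible because vanishing is one linear condition on a shell that is not full. Its energy is $E_F+O(\varepsilon^4)$ and its central density is $\rho[1+o(1)]$.

Take $\|\chi\|=1$ and $\|w\|\le C$, both supported in $R_B\le R$ with $1\le R\le1/\varepsilon$. Assume that $w$ vanishes unless $x$ is within a fixed distance of $B$. On allowed configurations define the antisymmetric function
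$$
\psi=\Phi\,\chi(B)+\sum_i\Phi|_{x_i=0}\;w(x_i,B).
$$
By Eq. (1), each fermion confined near $B$ costs a factor $\varepsilon^3$ in squared norm. Hence $\|\psi\|^2=1+O(\varepsilon^3)$ and $\|\psi-\Phi\chi\|=O(\varepsilon^{3/2})$.

Consider the energy of the first fermion. Configurations with another fermion near $B$ contribute $O(\varepsilon^5)$, both for $\psi$ and for $\Phi\chi+\Phi|_{x_1=0}w$. Elsewhere these two functions coincide. Equation (9) applies to the second one, with $m=O(\varepsilon^{5/2}R)$ and $\mathcal R=O(\varepsilon^4R)$. Its second and third terms are $O(\varepsilon^5)$. Equation (7) then gives
$$
E-E_F\le\rho[1+o(1)]D[\chi+w]-\frac2UA[\chi]+2V_B[\chi]+C\Big(\varepsilon^4R+\frac{\varepsilon^{3/2}}U+\frac1{U^2}\Big). \tag{12}
$$

It remains to solve the problem for the pairs alone. We do so by variational convergence [18]. Near an isolated pair, the relevant energy is
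$$
\mathcal E(p,W)=\sum_{\langle zz'\rangle,\;z,z'\ne0}|W_z-W_{z'}|^2+\sum_k|p_k+W_{-\hat k}-W_{\hat k}|^2 .
$$
Here $z$ is the position of the fermion relative to the pair, $p$ is the gradient of $\chi$, and $\hat k$ are the unit vectors.

By reflection symmetry, $p_k$ couples only to the part of $W$ that is odd in $z_k$ and even in the other coordinates. Let $t=W_{\hat k}-W_{-\hat k}$. The least energy of this part on the full lattice is $|t|^2/2d$, since $2d$ is the resistance between $\pm\hat k$. Removing the origin subtracts $|t|^2/2$. Minimizing over $t$ gives
$$
\inf_W\mathcal E(p,W)=f_0|p|^2. \tag{13}
$$
The minimizer is a dipole field, so finitely supported $W$ come arbitrarily close.

Rescale the pair coordinates by $\ell\to\infty$, preserving norms. Consider a sequence $\chi_\ell\to\chi_*$ in $L^2$ with $\ell^2A[\chi_\ell]$ bounded. By the remark after Eq. (6), its rescaled gradients are bounded and converge weakly. We claim that
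$$
\liminf\ell^2A[\chi_\ell]\ge\|\nabla\chi_*\|^2,\qquad \liminf\ell^2K[\chi_\ell]\ge f_0\|\nabla\chi_*\|^2 . \tag{14}
$$
The first bound is weak lower semicontinuity away from coinciding positions.

For the second, choose $w_\ell$ within $\ell^{-3}$ of the infimum in Eq. (2). By Eq. (6), the functions $\ell\,w_\ell(b_j+z,B)$ are bounded in norm. Along a subsequence they have weak limits $W^j_z$ for all $j$ and $z$. A shift of $B$ by one lattice step does not affect these limits. Keep in $D$ only the moves with the fermion within a fixed distance of a pair, and with rescaled pair positions in a compact set free of coincidences. Apply weak lower semicontinuity, and then enlarge the distance and the set. The result is the lower bound $\sum_j\int\mathcal E(\nabla_j\chi_*,W^j)$, and Eq. (13) proves the claim.

Both bounds in Eq. (14) are attained by the samples $\zeta_\ell$ of any smooth symmetric function $\zeta$ with compact support away from coincidences. For $K$, use
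$$
w(x,B)=\ell^{-1}\sum_{j,k}(\partial_{j,k}\zeta)_\ell(B)\,W^{(k)}_{x-b_j}, \tag{15}
$$
where $W^{(k)}$ is finitely supported and nearly optimal for $p=\hat k$. Such functions $\zeta$ are dense in the energy norm, because coincidences have codimension three. In particular, $f_0\ge2/\kappa_n$.

We need the same conclusion for a difference $F=aK-sA$ that satisfies $F\ge cA$. Apply Eq. (14) to $\zeta_\ell+t\chi_\ell$ and let $t\to0^\pm$. This shows that the real parts of the mixed terms $\ell^2K(\zeta_\ell,\chi_\ell)$ and $\ell^2A(\zeta_\ell,\chi_\ell)$ converge to their continuum values. Positivity gives
$$
F[\chi_\ell]\ge2\,\mathrm{Re}\,F(\zeta_\ell,\chi_\ell)-F[\zeta_\ell].
$$
Taking $\ell\to\infty$ and then $\zeta\to\chi_*$, we find $\liminf\ell^2F[\chi_\ell]\ge(af_0-s)\|\nabla\chi_*\|^2$.

Now let $\beta>0$. Let $\epsilon_0<\epsilon_1$ be the two lowest eigenvalues of the $n$-boson oscillator $\sum_j[-(af_0-s)\nabla_j^2+\beta v(y_j)]$. Let $\Omega$ be its sampled and normalized Gaussian ground state. For every $\eta>0$ and all large $\ell$,
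$$
\ell^2F+\beta\sum_{b\in B}v\big((b-x_0)/\ell\big)\ge\epsilon_0-\eta+(\epsilon_1-\epsilon_0)\big(1-|\Omega\rangle\langle\Omega|\big). \tag{16}
$$
Indeed, a violating sequence would have bounded kinetic and potential energy. It would therefore have a subsequence converging in $L^2$, whose limit would violate the corresponding oscillator inequality. As an operator inequality, Eq. (16) also applies when $\psi$ depends on the fermion coordinates.

We can now prove (i). The hypothesis and Eq. (2) give $(1-\delta)\rho K-(2/U)A\ge c\rho A$ for small $\delta$. The scales are $\tau\asymp\varepsilon^3$, $\ell\asymp\varepsilon^{-1/4}$, and $\omega\asymp\varepsilon^{7/2}$. All errors in Eqs. (11) and (12), with $R=O(\ell)$, are thus $o(\omega)$.

Insert Eq. (15) into Eq. (12), with $\zeta$ close to the Gaussian. This gives $E-E_F\le\sqrt2\,n\omega\sum_ka_k+o(\omega)$. Next divide Eq. (11) by $\omega=\tau/\ell^2$ and apply Eq. (16). The bounds agree as $\delta,\eta\to0$, and $\Omega$ depends continuously on $\delta$. The gap in Eq. (16) then forces $\psi$ to converge to a fermion state times $\prod_{b\in B}G(b)$, up to normalization. Coinciding positions have weight $O(\ell^{-3})$ in this product. Restoring the phases $e^{i\mathbf Q\cdot b}$ gives complete condensation in $e^{i\mathbf Q\cdot x}G(x)$.

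For (ii), Eq. (2) supplies finitely supported $\chi,w$ with $g\,r_MD[\chi+w]<2A[\chi]$. Equation (12) gives $E\le E_F-c\varepsilon^3$, while Eq. (11) gives $E\ge E_F-2A[\psi]/U-C\varepsilon^5$. Hence $A[\psi]\ge c$. Every term of $A[\psi]$ occurs in $S$, so $S\ge A[\psi]-o(1)$.

For (iii), put $\psi^\circ=\psi\prod_be^{i\mathbf Q\cdot b}$. Each configuration has at most $6n$ moves, so the parallelogram law gives
$$
-A[\psi]\ge A[\psi^\circ]-12n ,
$$
with equality if pairs are never adjacent. Drop $K\ge0$ in Eq. (11), and take $w=0$ and $\chi^\circ=\zeta_\ell$ in Eq. (12). Both bounds reduce to the operator $-24n/U+(2/U)A+2V_B$ acting on $\psi^\circ$ or $\chi^\circ$, up to the $\delta$ corrections.

Here $\omega\asymp\varepsilon^2U^{-1/2}$. The errors $\varepsilon^3$, $\varepsilon^{3/2}/U$, and $U^{-2}$ are all $o(\omega)$ in the stated range, and $1\ll\ell\ll1/\varepsilon$. Equation (16) with $F=A$ gives condensation in $G$.

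For (iv), comparison of the energy bounds at fixed $\delta$ shows that $Z\le C\omega$ in both cases. In particular $\Pi^\perp\psi\to0$. In the coordinate of the first fermion, write
$$
\psi=\chi+(u-\chi)+w-u1_{x\in B},
$$
and multiply by $G(x_1)$. The first term has $M\|\chi\|^2=\hat n_0[\psi]\ge\rho[1-o(1)]$. By Eq. (1), the second and fourth have squared norms $O(\varepsilon^5\ell^2)$ and $O(\varepsilon^3\ell^{-3})$. For the third, the Hölder and Sobolev inequalities give
$$
\|Gw\|^2\le C\ell^{-1}D_0[w]\le C\varepsilon^3\tau^{1/4}.
$$
Broken pairs contribute $O(U^{-2}\ell^{-3})$ to the weighted density difference. All four corrections are $o(\varepsilon^3)$, which completes the proof.

How do these results compare with DMFT [4]? They establish three of its qualitative features for the exact ground state. A polarized superfluid core exists at zero temperature. At high polarization, an FFLO-type state spans the core without depleting the density difference. The critical polarization is insensitive to the aspect ratio, although extreme elongation favors the FFLO state, as Eq. (4) shows.

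There are also differences. Our $P_*$ marks the onset of the FFLO condensate, and no normal phase follows it. The condensate also appears in spherical traps. Its sign alternates from site to site, unlike the longer oscillations seen at unitarity. Our analysis does not test the value 0.8 found there.

The law $\kappa_n\asymp n^{2/3}$ shows that single-impurity criteria [9,12] underestimate the required attraction by a factor that diverges with the number of pairs. A compact droplet gains superexchange energy in proportion to its volume, while slow fermions pay only in proportion to its radius to avoid it. This is a finite-size relative of phase separation in the $t$-$J$ model [15].

The state just below the threshold and error bounds uniform in $N$ remain open. The FFLO regime requires attractions well beyond those now used in optical lattices. Its signature is simple, however: as the polarization passes $P_*$, the whole pair momentum distribution collects at the corner of the Brillouin zone.

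---

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[2] G. Sarma, J. Phys. Chem. Solids **24**, 1029 (1963); W. V. Liu and F. Wilczek, Phys. Rev. Lett. **90**, 047002 (2003).

[3] M. W. Zwierlein *et al.*, Science **311**, 492 (2006); G. B. Partridge *et al.*, Science **311**, 503 (2006); Y. Liao *et al.*, Nature **467**, 567 (2010).

[4] D.-H. Kim, J. J. Kinnunen, J.-P. Martikainen, and P. Törmä, Phys. Rev. Lett. **106**, 095301 (2011).

[5] A. Koga *et al.*, arXiv:1006.4965.

[6] P. Pieri and G. C. Strinati, Phys. Rev. Lett. **96**, 150404 (2006); Y. L. Loh and N. Trivedi, Phys. Rev. Lett. **104**, 165302 (2010).

[7] M. Ku, J. Braun, and A. Schwenk, Phys. Rev. Lett. **102**, 255301 (2009).

[8] C. N. Yang, Phys. Rev. Lett. **63**, 2144 (1989).

[9] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[10] H. Tasaki, Phys. Rev. B **40**, 9192 (1989); Prog. Theor. Phys. **99**, 489 (1998); E. Bobrow, K. Stubis, and Y. Li, arXiv:1804.02347.

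[11] R. R. P. Singh and R. T. Scalettar, Phys. Rev. Lett. **66**, 3203 (1991); see also J. Stein and R. Oppermann, Phys. Rev. B **46**, 8409 (1992).

[12] G. Pascual and K. Van Houcke, arXiv:2611.26304.

[13] A. M. Rey, G. Pupillo, C. W. Clark, and C. J. Williams, Phys. Rev. A **72**, 033616 (2005); NIST Digital Library of Mathematical Functions, §28.8.

[14] J. Bardeen and C. Herring, in *Imperfections in Nearly Perfect Crystals* (Wiley, 1952); K. Compaan and Y. Haven, Trans. Faraday Soc. **52**, 786 (1956).

[15] V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

[16] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993); R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

[17] E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).

[18] G. Dal Maso, *An Introduction to Γ-Convergence* (Birkhäuser, 1993).
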